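\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\swt}{swt}
\newcommand{\dd}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\LL}{\mathbf L}
\newcommand{\BB}{\mathbf B}
\renewcommand{\AA}{\mathbf A}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{Just infinite nil Lie superalgebra of finite width and the period-doubling word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Morais Costa and Petrogradsky found a two-generated Lie superalgebra $\RR$, defined over any field,
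that imitates the Grigorchuk group. It is finely graded and just infinite,
its even and odd elements are $\ad$-nilpotent, and its width is 4 (3 in characteristic 2).
\par
We give a short proof of their theorem. We adjoin one even derivation and work with two elements $a,b$
of weight one. Their adjoint action is described by the period-doubling word $abaaabab\ldots$
The monomial basis, the width, the growth, and just infiniteness are all read from this description.
In particular, the width is bounded because the word does not contain $bb$.
The same word gives a basis of the associative hull of $\RR$ in every characteristic.
\end{abstract}
\maketitle

\section{Introduction: Nil Lie superalgebras and algebras of maximal class}

\subsection{Analogues of the Grigorchuk and Gupta-Sidki groups}
The infinite periodic groups of Grigorchuk~\cite{Gr80} and Gupta and Sidki~\cite{GuSi83} have
counterparts among restricted Lie algebras, found by Petrogradsky~\cite{Pe06} and by Shestakov and Zelmanov~\cite{ShZe08}.
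Characteristic zero is different. Martinez and Zelmanov~\cite{MaZe99} proved that in this case a Lie algebra graded
by an abelian group is locally nilpotent, provided that its components have bounded dimensions and consist of
$\ad$-nilpotent elements. Petrogradsky~\cite{Pe16} showed that this fails for Lie superalgebras.

\subsection{Lie superalgebra $\RR$}
De Morais Costa and Petrogradsky~\cite{CoPe18} then found a counterexample $\RR$ that is just infinite and of finite width.
It was later used to construct a Jordan superalgebra with similar properties~\cite{PeSh19}.
The proof in~\cite{CoPe18}, the only one we know of, treats the properties separately.
The basis is found by commuting arbitrary pairs of monomials.
The width is found by drawing the monomials on the plane and following the transformations of broken lines through them.
Just infiniteness needs a further series of commutator computations.

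\subsection{Lie algebras of maximal class and the idea of the proof}
The generators $v_0,v_1$ of $\RR$ have weights 1 and 2.
We write $v_0=a$ and $v_1=[a,b]$, where $b$ is an even derivation of weight~1 that lies outside $\RR$.
The pair $a,b$ satisfies a one-step recursion, and a short induction gives the full table of
$\ad a$ and $\ad b$ (Lemma~\ref{Ltable}). This table replaces the three arguments above.

The model for this approach is the theory of graded Lie algebras of maximal class
of Caranti, Mattarei, and Newman~\cite{CMN97,CaNe00}.
There an algebra is encoded by its sequence of two-step centralizers, and new algebras are produced by inflation.
Bartholdi~\cite{Ba15} presented iterated inflations by self-similar recursions.
In characteristic~2 our pair $a,b$ generates a Lie algebra of maximal class of this kind,
and our table is a super version of its sequence of centralizers.
We use no results from these papers or from~\cite{CoPe18}.
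The example, its gradings, and the statement of Theorem~\ref{Tmain} are due to~\cite{CoPe18}.

\section{Basic definitions: superalgebras, width, growth}\label{Sdef}

The field $K$ is arbitrary, and $\langle X\rangle$ is the linear span of $X$.
Let $\Lambda$ be the Grassmann algebra on odd letters $x_0,x_1,\ldots$
We regard the letters $x_i$ and the superderivatives $\dd_i$ as odd elements of $\End\Lambda$.
Brackets are supercommutators.
For $X\subset\End\Lambda$, we denote by $\Alg(X)$ the associative algebra without unit generated by $X$,
and by $\Lie(X)$ the Lie superalgebra generated by $X$.

An ideal of a Lie superalgebra $L$ is a subspace $J$ with $[L,J]\subset J$.
If $\ch K=2$, then subalgebras and ideals of a Lie superalgebra are also required to be $\Z_2$-graded and
to contain the squares of their odd elements, and a square counts as a product of doubled length.
An infinite dimensional algebra is \emph{just infinite} if all its nonzero ideals have finite codimension.
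It is \emph{hereditary just infinite} if all its ideals of finite codimension are just infinite.

Let $L=\bigoplus_{n\ge1}L_n$ be graded by degree in its generators.
Then the $L_n$ are the factors of the lower central series.
The \emph{width} of $L$ is $\max_n\dim L_n$, and its \emph{growth function} is
$\gamma_L(n)=\sum_{k\le n}\dim L_k$.

\section{Main results: properties of Lie superalgebra $\RR$}\label{Smain}

{\bf Example}~\cite{CoPe18}{\bf.} {\it The pivot elements are the odd derivations
$$
v_i=\dd_i+x_ix_{i+1}\bigl(\dd_{i+2}+x_{i+2}x_{i+3}(\dd_{i+4}+\cdots)\bigr)=\dd_i+x_ix_{i+1}v_{i+2},\qquad i\ge0 .
$$
Put $\RR=\Lie(v_0,v_1)$ and $\AA=\Alg(v_0,v_1)$.
If $\ch K=2$, let $\LL\subset\RR$ be the Lie algebra generated by $v_0,v_1$ without the use of squares.}
\medskip

Put $g_0=(1,0)$, $g_1=(0,1)$, $g_{i+2}=2g_i+g_{i+1}$, and grade $\Lambda$ by giving $x_i$ the multidegree $-g_i$.
Then $v_i$ is a homogeneous operator of multidegree $g_i$.
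Nonzero operators of distinct multidegrees are linearly independent,
so the algebras above are $\Z^2$-graded by multidegree in $v_0,v_1$.
An operator of multidegree $(n_1,n_2)$ has \emph{degree}, \emph{weight}, and \emph{superweight}
$$
\deg=n_1+n_2,\qquad \wt=n_1+2n_2,\qquad \swt=n_1-n_2=3\deg-2\wt .
$$
Its parity is that of its degree. We have $\wt v_i=2^i$ and $\swt v_i=(-1)^i$.
We write $\RR_n$, $\LL_n$ for the components of degree $n$.
The symbol $r_n$ stands for any product $x_0^{\xi_0}\cdots x_n^{\xi_n}$ with $\xi_i\in\{0,1\}$; it equals 1 if $n<0$.

\begin{Theorem}[\cite{CoPe18}]\label{Tmain}
The Lie superalgebra $\RR$ has the following properties.
\begin{enumerate}
\item If $\ch K\ne2$, a basis of $\RR$ is formed by the elements $r_{n-2}v_n$, $n\ge0$,
and the elements $r_{n-3}x_{n-1}v_n$, $n\ge2$, other than $x_0x_2v_3$.
If $\ch K=2$, the elements $r_{n-2}v_n$ form a basis of $\LL$.
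Together with the squares $v_n^2$, $n\ge0$, they form a basis of $\RR$,
and $\RR$ is the restricted Lie algebra generated by $v_0,v_1$.
\item The $\Z^2$-components of $\RR$ have dimension at most one. A nonzero component of weight $m$ satisfies
$-\frac12\log_2m-\frac52<\swt<\frac12\log_2m+2$.
\item If $\ch K\ne2$, then $\dim\RR_n\in\{2,3,4\}$, and $\RR$ has width $4$.
If $\ch K=2$, then $\dim\LL_n\in\{1,2\}$, $\dim\RR_n\in\{1,2,3\}$, and the widths are $2$ and $3$.
\item If $\ch K\ne2$, then $\gamma_\RR(n)=3n+O(\log n)$.
If $\ch K=2$, then $\gamma_\RR(n)$ and $\gamma_\LL(n)$ are $\frac32n+O(\log n)$.
\item The operator $\ad y$ is nilpotent for every even and every odd $y\in\RR$.
\item $\RR$ is just infinite, and it is not hereditary just infinite.
\end{enumerate}
\end{Theorem}

By (ii) and (v), the theorem of Martinez and Zelmanov does not extend to Lie superalgebras.
We prove (i) in Section~\ref{Sbasis}, (ii)--(iv) in Section~\ref{Swidth}, (v) in Section~\ref{Snil},
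and (vi) in Section~\ref{Sjust}.
Section~\ref{Shull} is not needed for Theorem~\ref{Tmain}.
It gives a basis of $\AA$, different from that of~\cite{CoPe18},
and recovers the quadratic growth of $\AA$ and the position of its components.

\section{Relations and monomial basis of Lie superalgebra $\RR$}\label{Sbasis}

Write $x=x_0$, $\dd=\dd_0$, and let $\tau$ be the endomorphism $x_i\mapsto x_{i+1}$ of $\Lambda$.
Then $\Lambda=\tau\Lambda\oplus x\,\tau\Lambda$.
The \emph{shift} $y'$ of an operator $y$ of parity $|y|$ is defined by
$$
y'(\tau f)=\tau(yf),\qquad y'(x\,\tau f)=(-1)^{|y|}x\,\tau(yf),\qquad f\in\Lambda .
$$
The shift is an injective endomorphism of the superalgebra $\End\Lambda$, with $x_i'=x_{i+1}$ and $v_i'=v_{i+1}$.
Every $y'$ supercommutes with $x$ and $\dd$.

Put $a=v_0$ and $b=x_0v_1$. Then $a$ is odd, $b$ is even, and
\begin{equation}\label{rec}
a=\dd+xb',\qquad b=xa' .
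\end{equation}
Both elements have weight 1, while $\deg a=1$ and $\deg b=0$. We write $\bar a=b$ and $\bar b=a$.
Since $x^2=\dd^2=0$ and $[\dd,x]=1$, formulas~\eqref{rec} give, for any operator $y$,
\begin{gather}
[a,xy']=y',\qquad [b,xy']=0,\qquad [\bar c,y']=x[c,y]'\quad (c=a,b); \label{rel1}\\
a^2=b',\qquad [a,b]=a'=v_1. \label{rel2}
\end{gather}

For $z=a,b$ we define the \emph{monomials} $z_m$ by
$$
z_1=z,\qquad z_{2k}=z_k',\qquad z_{2k+1}=x\,z_{k+1}',\qquad k\ge1 .
$$
Let $2^{n-1}<m\le2^n$, and let $2^n-m=\sum_i\xi_i2^i$ be the binary expansion. Induction on $n$ gives
\begin{equation}\label{explicit}
a_m=r\,v_n,\qquad b_m=r\,x_nv_{n+1},\qquad\text{where } r=x_0^{\xi_0}\cdots x_{n-2}^{\xi_{n-2}} .
\end{equation}
Thus $a_m$ and $b_m$ are nonzero, of weight $m$, and of opposite parities.
Hence \emph{distinct monomials have distinct multidegrees}.
The monomials other than $b_1=x_0v_1$ and $b_3=x_0x_2v_3$ are the elements listed in Theorem~\ref{Tmain}(i).
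In particular, $a_{2^n}=v_n$ and $b_{2^{n+1}}=v_n^2$.

The \emph{period-doubling word} $w=w_1w_2w_3\ldots=abaaabab\ldots$ is defined by
$$
w_m=a\ \text{ for odd } m,\qquad w_{2k}=\bar w_k .
$$

\begin{Lemma}\label{Ltable}
If $m$ is not a power of $2$, then
$$[w_m,z_m]=z_{m+1},\qquad [\bar w_m,z_m]=0,\qquad z=a,b.$$
If $m=2^n$, $n\ge0$, then
$$
[w_m,a_m]=2b_{m+1},\quad [w_m,b_m]=a_{m+1},\quad [\bar w_m,a_m]=-a_{m+1},\quad [\bar w_m,b_m]=0 .
$$
\end{Lemma}
\begin{proof}
For $m=1$ use~\eqref{rel2}. For odd $m\ge3$ use the first two formulas of~\eqref{rel1}.
For $m=2k$, the third one gives $[\bar c,z_m]=x[c,z_k]'$.
Since $w_m=\bar w_k$ and $xz_{k+1}'=z_{m+1}$, the formulas for $k$ turn into those for $m$.
\end{proof}

Draw an \emph{arrow} $y\to y^*$ with label $c\in\{a,b\}$ between two monomials if $[c,y]$ is a nonzero multiple of $y^*$.
By Lemma~\ref{Ltable}, the arrows are:
\begin{itemize}
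\item $a_m\to a_{m+1}$ for all $m$;
\item $b_m\to b_{m+1}$ if $m$ is not a power of 2;
\item $b_m\to a_{m+1}$ and, provided $\ch K\ne2$, also $a_m\to b_{m+1}$, if $m$ is a power of 2.
\end{itemize}
Although $b\notin\RR$, the next lemma allows us to follow the arrows inside $\RR$ and its ideals.

\begin{Lemma}\label{Lpaths}
Let $M$ be a set of monomials whose span is invariant under $\ad v_0$ and $\ad v_1$. Let $y\in M$ and $\wt y\ge2$.
\begin{enumerate}
\item Every path of even length from $y$ ends in $M$.
\item If $y\to y^*$ and $y^*\in M$, then every path from $y^*$ ends in $M$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\alpha=\ad a$, $\beta=\ad b$, so that $\ad v_0=\alpha$ and $\ad v_1=\alpha\beta-\beta\alpha$.
The operator $\beta$ kills all monomials of odd weight greater than 1.
So $\beta^2y=0$, and one of $\alpha\beta y$, $\beta\alpha y$ is zero. The other equals $\pm[v_1,y]$.
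Also $\alpha^2y\in\langle M\rangle$. Thus all paths of length two from $y$ end in $M$, and (i) follows by induction.
A path from $y^*$ either has even length or extends to a path of even length from $y$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}(i)]
Let $\ch K\ne2$. The span of all monomials contains $v_0,v_1$ and is invariant under $\ad a$ and $\ad b$,
so it contains $\RR$. Being $\Z^2$-graded, $\RR$ is spanned by the monomials it contains.
Among them are $a_1=v_0$, $a_2=v_1$, $a_3=-[v_0,v_1]$, $b_2=v_0^2$, and $b_4=v_1^2$.
Lemma~\ref{Lpaths}(ii), applied to $a_2\to a_3$, yields all $a_m$ with $m\ge4$ and all $b_m$ with $m\ge5$.
The remaining monomials $b_1,b_3$ have multidegrees $(-1,1)$, $(-1,2)$, so they are not in $\RR$.

Let $\ch K=2$. Now $\langle a_m\mid m\ge1\rangle$ is invariant under $\ad a$ and $\ad b$,
and the same argument shows that it equals $\LL$. Consider $V=\LL+\langle v_n^2\mid n\ge0\rangle\subset\RR$.
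The identity $\ad(y^2)=(\ad y)^2$ gives $[V,V]\subset\LL$.
By~\eqref{explicit}, all monomials except the pivot elements have square zero.
Since $(y+z)^2=y^2+z^2+[y,z]$, the space $V$ is closed under all squares.
So $V$ coincides both with $\RR$ and with the restricted Lie algebra generated by $v_0,v_1$.
\end{proof}

Since $v_2\in\RR$, the shift embeds $\RR$ properly into itself. This is the fractal property of $\RR$.

\section{Finite width and growth of Lie superalgebra $\RR$}\label{Swidth}

Let $s(j)$ be the number of letters $a$ among $w_1,\ldots,w_j$, with $s(0)=0$.

\begin{Lemma}\label{Ldeg}
The two monomials of weight $m$ have degrees $s(m-1)$ and $s(m-1)+1$.
\end{Lemma}
\begin{proof}
This holds for $m=1$. Degrees do not depend on the field, so we may assume $\ch K\ne2$.
By Lemma~\ref{Ltable}, $\ad w_m$ takes the two monomials of weight $m$ to nonzero multiples of
the two monomials of weight $m+1$. It raises the degree by 1 if $w_m=a$, and preserves it if $w_m=b$.
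\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}(iii)]
Let $\ch K\ne2$, and let $c_n$ be the number of $j\ge0$ with $s(j)=n$.
The word $w$ has no two consecutive letters $b$, so $c_n\in\{1,2\}$.
The omitted monomials $b_1,b_3$ have degrees 0 and~1. By Lemma~\ref{Ldeg},
\begin{equation}\label{dim}
\dim\RR_n=c_{n-1}+c_n\in\{2,3,4\},\qquad n\ge2 .
\end{equation}
Also $\dim\RR_1=2$. The prefix $abaaabab$ gives $c_4=c_5=2$, so $\dim\RR_5=4$.

Let $\ch K=2$, and let $u_m$ be the label of the arrow $a_m\to a_{m+1}$.
Thus $u_m=\bar w_m$ if $m$ is a power of 2, and $u_m=w_m$ otherwise. Equivalently,
\begin{equation}\label{u}
u_1=b,\qquad u_m=a\ \text{ for odd } m\ge3,\qquad u_{2k}=\bar u_k .
\end{equation}
The word $u=baab\ldots$ has no two consecutive letters $b$ either.
So the sequence $\deg a_m$ takes each positive value once or twice.
Hence $\dim\LL_n\in\{1,2\}$, with $\dim\LL_1=2$ and $\dim\LL_2=1$.
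The degrees $2,2,6,10,\ldots$ of the squares $v_n^2$ increase strictly from the second term on.
Therefore $\dim\RR_2=3$, and $\dim\RR_n\le\dim\LL_n+1\le3$ for $n\ne2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}(ii) and (iv)]
The components have dimension at most one because monomials have distinct multidegrees.
The definition of $w$ gives $s(j)=j-s(\lfloor j/2\rfloor)$.
So $\delta(j)=3s(j)-2j$ satisfies $\delta(2k+\varepsilon)=\varepsilon-\delta(k)$ for $\varepsilon=0,1$, that is,
\begin{equation}\label{delta}
\delta(j)=\varepsilon_0-\varepsilon_1+\varepsilon_2-\cdots,\qquad\text{where } j=\sum\varepsilon_i2^i,\ \varepsilon_i\in\{0,1\}.
\end{equation}
By Lemma~\ref{Ldeg}, the monomials of weight $m$ have superweights $\delta(m-1)-2$ and $\delta(m-1)+1$.
The number $m-1$ has $n<\log_2m+1$ binary digits, and $-n/2\le\delta(m-1)\le(n+1)/2$. This proves (ii).

It follows that the monomials of weight $m$ have degree $\frac23m+O(\log m)$.
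Hence $\frac32n+O(\log n)$ of the $a_m$ have degree at most $n$, and the same holds for the $b_m$.
Only $O(\log n)$ squares of pivot elements have degree at most $n$. This proves (iv).
\end{proof}

\begin{Remark}
The numbers $c_n=1,2,1,1,2,2,2,\ldots$ are the lengths of the runs in the Thue-Morse word, see~\cite{Al95}.
Formula~\eqref{dim} thus identifies the dimension sequence computed in~\cite{CoPe18}.
\end{Remark}

\begin{Lemma}\label{Laper}
The words $u$ and $w$ are not eventually periodic.
\end{Lemma}
\begin{proof}
Let $p$ be the least eventual period of $u$. If $p$ is even, then $u_{2k}=\bar u_k$ shows that $p/2$ is an eventual period.
If $p$ is odd, then $u_m=a$ for all large $m$, which contradicts $u_{2k}=\bar u_k$. The same argument applies to $w$.
\end{proof}

\begin{Corollary}[\cite{CoPe18}]
Let $\ch K=2$. From $n=5$ on, the sequence $\dim\LL_n$ consists of blocks $1,1$ alternating with blocks $2$ or $2,2,2$.
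It is not eventually periodic. The algebra $\LL$ is not thin: $[\LL_1,y]\ne\LL_{n+1}$ for some $n$ and some $0\ne y\in\LL_n$.
\end{Corollary}
\begin{proof}
Cut the word $au$ into pieces $a$ and $ab$. Then $\dim\LL_n$ is the length of the $n$-th piece,
so non-periodicity follows from Lemma~\ref{Laper}.
By~\eqref{u}, the word $au$ is $abaab$ followed by the words $abau_k$, $k=2,3,\ldots$
The prefix contributes $2,1,2$. The word $abau_k$ contributes $2,1,1$ if $u_k=a$.
It contributes $2,2$ if $u_k=b$, and then $u_{k+1}=a$. As $u_2=a$, the pattern follows.
Finally, $v_2\in\LL_3$ and $[v_0,v_2]=2b_5=0$, whereas $\dim\LL_4=2$.
\end{proof}

\section{Even and odd elements of $\RR$ are $\ad$-nilpotent}\label{Snil}

We use the familiar argument that triangular derivations are nilpotent.

\begin{Lemma}\label{Lnil}
Finitely many monomials, none of them a pivot element, generate a nilpotent associative algebra.
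\end{Lemma}
\begin{proof}
By~\eqref{explicit}, each of them has the form $D=x_iE$, where $E$ is a derivation that kills $x_0,\ldots,x_i$.
Take $N$ greater than all these $i$. Give $x_k$ the height $\max(N-k,0)$, and let the height of a product
of distinct letters be the sum of their heights. It never exceeds $N(N+1)/2$.
We have $D(x_k)=0$ for $k\le i$. For $k>i$, all terms of $D(x_k)$ contain $x_i$, which is higher than $x_k$.
By the Leibniz rule, $D$ strictly raises the height.
So any product of more than $N(N+1)/2$ of our monomials is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}(v)]
Pivot elements are odd. So an even $y\in\RR$ satisfies $y^q=0$ for some $q$, by Lemma~\ref{Lnil}.
Then $(\ad y)^{2q-1}=0$, since left and right multiplications by $y$ commute.
If $y$ is odd, then $(\ad y)^2=\ad(y^2)$, and $y^2\in\RR$ is even.
\end{proof}

\begin{Remark}
It was left open in~\cite{CoPe18} whether (v) holds for non-homogeneous elements. It does not.
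By Lemma~\ref{Ltable}, $\ad(a+b)$ maps $\langle a_m,b_m\rangle$ bijectively onto $\langle a_{m+1},b_{m+1}\rangle$
if $\ch K\ne2$, and it sends $a_m$ to $a_{m+1}$ if $\ch K=2$.
So no power of $\ad(a+b)$ kills $a$. After a shift, no power of $\ad(v_1+v_0^2)$ kills $v_1$.
\end{Remark}

\section{Ideals of Lie superalgebra $\RR$}\label{Sjust}

\begin{proof}[Proof of Theorem~\ref{Tmain}(vi)]
Order the monomials by weight, and those of equal weight by degree.
This order comes from a translation invariant order on $\Z^2$, and each monomial has finitely many predecessors.
Let $J\ne0$ be an ideal of $\RR$, and let $M$ be the set of leading (greatest) monomials of its nonzero elements.
The basis monomials outside $M$ span $\RR/J$, so we must show that there are finitely many of them.

If $y$ is the leading term of $f\in J$, then $[v_i,y]$ is either zero or the leading term of $[v_i,f]$.
So $\langle M\rangle$ is invariant under $\ad v_0$ and $\ad v_1$.
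It contains a monomial of some weight $m\ge2$, because $[v_1,a_1]=-a_3$.
Put $k=m$ if $m$ is odd, and $k=3\cdot4^m$ if $m$ is even.
Every monomial has an outgoing arrow, so by Lemma~\ref{Lpaths}(i) the set $M$ contains a monomial $z_k$.
Here $k$ is not a power of 2 and $w_k=a$. Hence $z_{k+1}=[v_0,z_k]\in M$.
By Lemma~\ref{Lpaths}(ii), $M$ contains every monomial that can be reached from $z_{k+1}$.
By the list of arrows, these include all but finitely many $a_j$ and, if $\ch K\ne2$, all but finitely many $b_j$.

If $\ch K=2$, it remains to consider the squares.
For large $n$, the pivot element $v_n$ is the leading monomial of an odd element $f\in J$.
Then $v_n^2$ is the leading monomial of $f^2\in J$. Thus $\RR$ is just infinite.

Now let $H$ be spanned by the basis monomials of weight at least 2. It is an ideal of codimension~1.
Its monomials of odd weight have the form $xy'$, so the associative product of any two of them is zero.
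Since weights add, they span a nonzero abelian ideal of $H$. This ideal has infinite codimension, so $H$ is not just infinite.
\end{proof}

\section{Basis and growth of associative hull $\AA$}\label{Shull}

Put $\BB=\Alg(a,b)\supset\AA$. A \emph{factor} of $w$ is a nonempty word $w_{j+1}\cdots w_{j+m}$.

\begin{Lemma}\label{LB}
The factors of $w$ form a basis of $\BB$. All other nonempty words in $a,b$ are zero in $\BB$.
\end{Lemma}
\begin{proof}
Enumerate the basis of $\Lambda$ by $e_0=1$, $e_{2k}=\tau e_k$, $e_{2k+1}=x\,\tau e_k$.
We have $ae_0=be_0=0$. By~\eqref{rec}, $ae_{2k+1}=e_{2k}$, $be_{2k+1}=0$, and $\bar c\,e_{2k}=x\,\tau(ce_k)$ for $c=a,b$.
By induction, $w_me_m=e_{m-1}$ and $\bar w_me_m=0$ for all $m\ge1$.
So a word of length $l$ sends $e_m$ to $e_{m-l}$ if it equals $w_{m-l+1}\cdots w_m$, and to zero otherwise.
Distinct factors thus give nonzero matrices with disjoint supports.
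\end{proof}

Let $I$ be the ideal of $\BB$ generated by $[a,b]=ab-ba$.
The words $a^4$ and $b^2$ are not factors of $w$.
Every nonempty word with at most three letters $a$ and at most one letter $b$ occurs in $w_{11}\cdots w_{17}=aaabaaa$.
Hence
\begin{equation}\label{quot}
(K+\BB)/I\cong K[a,b]/(a^4,b^2).
\end{equation}
So a basis of $I$ consists of the six elements $a^i[a,b]a^j$, $i+j\le2$, and of all factors with at least
four letters $a$ or at least two letters $b$.
The following description of $\AA$ is in the spirit of the branch algebras of~\cite{Ba06}.

\begin{Theorem}\label{TA}
Over any field:
\begin{enumerate}
\item A basis of $\AA$ is formed by the products $v_0^iv_1^j$, where $0\le i,j\le3$ and $i+j>0$,
and the elements $y'$, $xy'$, $\dd y'$, $\dd xy'$, where $y$ runs over the basis of $I$.
\item For $m\ge10$, the factors of length $m$ form a basis of the component of $\AA$ of weight $m$.
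\item The growth of $\AA$ is quadratic.
\item A nonzero $\Z^2$-component of $\AA$ of weight $m$ satisfies $|\swt|<\log_2m+3$.
\item The element $v_1+v_0^2\in\RR$ is not nilpotent. In particular, $\AA$ is not nil.
\end{enumerate}
\end{Theorem}
\begin{proof}
(i) Let $E=\langle1,x,\dd,\dd x\rangle$, the algebra of operators on $\langle 1,x\rangle$.
The map $e\otimes y\mapsto ey'$ is injective on $E\otimes\End\Lambda$.
By~\eqref{rec}, $\BB$ lies in the algebra $E(K+\BB)'$, in which $EI'$ is an ideal.
The algebra $\AA$ contains $\BB'$ by~\eqref{rel2}, and it contains $x[a,b]'=-[v_0,v_1]$.
Hence it contains $I'$ and $xI'$.
The formulas $v_0\,xy'=\dd xy'$ and $v_0y'=\dd y'+x(by)'$ now give $EI'\subset\AA$.

Modulo $EI'$ the elements $v_0,v_1$ anticommute. Also $v_0^4=(b^2)'=0$ and $v_1^4=(a^4)'=0$.
So the listed products span $\AA/EI'$. They are independent there by~\eqref{quot}, because
$$
v_0^{2k}v_1^j=(b^ka^j)',\qquad v_0^{2k+1}v_1^j=\dd(b^ka^j)'+x(b^{k+1}a^j)' .
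$$

(ii) The weights in $E$ are $0,\pm1$, and the shift doubles weights.
So an element of $E(K+\BB)'$ of weight $m\ge10$ involves only shifts of words of length at least 5.
These words lie in $I$. Thus $\AA$ and $\BB$ have the same component of weight $m$.

(iii) Let $p(m)$ be the number of factors of length $m$.
By the Morse-Hedlund theorem~\cite{MoHe38}, an infinite word that is not eventually periodic has at least $m+1$ factors of length $m$.
So $p(m)\ge m+1$, by Lemma~\ref{Laper}.
Let $2^{n-1}<m\le2^n$. Among $m$ consecutive positions, at most one is divisible by $2^n$.
The letters at the others are determined by their residues modulo $2^n$. So $p(m)\le2\cdot2^n<4m$.
It remains to use (ii) and the inequalities $\deg\le\wt\le2\deg$ in $\AA$.

(iv) The factor $w_{j+1}\cdots w_{j+m}$ has superweight $\delta(j+m)-\delta(j)$. Take $n$ as in (iii) and use~\eqref{delta}.
The lowest $n$ digits contribute at most $n$ in absolute value.
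The higher digits contribute $0$ or $\pm(\delta(q+1)-\delta(q))$ for some $q$, and $\delta(q+1)-\delta(q)\in\{1,-2\}$.
Thus $|\swt|\le n+2<\log_2m+3$.

(v) We have $v_1+v_0^2=(a+b)'$ and $(a+b)e_m=e_{m-1}$ for all $m\ge1$.
\end{proof}

In~\cite{CoPe18}, a basis of $\AA$ was found for $\ch K\ne2$, and non-nillity was shown for $\ch K=0,2$.
The remaining nilpotency statement of that paper follows as it does there, by an argument of~\cite{PeSh09}.

\begin{Corollary}[\cite{CoPe18}]
The parts of $\AA$ and $\RR$ of positive superweight, those of negative superweight,
and the part of $\RR$ of superweight zero are locally nilpotent.
\end{Corollary}
\begin{proof}
Fix finitely many homogeneous elements of $\AA$ whose superweights are nonzero and of the same sign.
A product of $k$ of them has $|\swt|\ge k$ and weight $O(k)$, so it vanishes for large $k$ by Theorem~\ref{TA}(iv).
The last claim follows from Lemma~\ref{Lnil}, since $\swt v_n=\pm1$.
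\end{proof}

\begin{thebibliography}{99}
\bibitem{Al95} J.-P.~Allouche, A.~Arnold, J.~Berstel, S.~Brlek, W.~Jockusch, S.~Plouffe, B.E.~Sagan,
A relative of the Thue-Morse sequence, {\it Discrete Math.} {\bf 139} (1995), 455--461.
\bibitem{Ba06} L.~Bartholdi, Branch rings, thinned rings, tree enveloping rings,
{\it Israel J. Math.} {\bf 154} (2006), 93--139.
\bibitem{Ba15} L.~Bartholdi, Self-similar Lie algebras,
{\it J. Eur. Math. Soc.} {\bf 17} (2015), 3113--3151; arXiv:1003.1125.
\bibitem{CMN97} A.~Caranti, S.~Mattarei, M.F.~Newman, Graded Lie algebras of maximal class,
{\it Trans. Amer. Math. Soc.} {\bf 349} (1997), 4021--4051.
\bibitem{CaNe00} A.~Caranti, M.F.~Newman, Graded Lie algebras of maximal class II,
{\it J. Algebra} {\bf 229} (2000), 750--784.
\bibitem{Gr80} R.I.~Grigorchuk, On the Burnside problem for periodic groups,
{\it Funktsional. Anal. i Prilozhen.} {\bf 14} (1980), no.~1, 53--54.
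\bibitem{GuSi83} N.~Gupta, S.~Sidki, On the Burnside problem for periodic groups,
{\it Math. Z.} {\bf 182} (1983), 385--388.
\bibitem{MaZe99} C.~Martinez, E.~Zelmanov, Nil algebras and unipotent groups of finite width,
{\it Adv. Math.} {\bf 147} (1999), 328--344.
\bibitem{CoPe18} O.A.~de Morais Costa, V.~Petrogradsky, Fractal just infinite nil Lie superalgebra of finite width,
{\it J. Algebra} {\bf 504} (2018), 291--335; arXiv:1707.06614.
\bibitem{MoHe38} M.~Morse, G.A.~Hedlund, Symbolic dynamics, {\it Amer. J. Math.} {\bf 60} (1938), 815--866.
\bibitem{Pe06} V.M.~Petrogradsky, Examples of self-iterating Lie algebras,
{\it J. Algebra} {\bf 302} (2006), 881--886.
\bibitem{Pe16} V.~Petrogradsky, Fractal nil graded Lie superalgebras,
{\it J. Algebra} {\bf 466} (2016), 229--283.
\bibitem{PeSh09} V.M.~Petrogradsky, I.P.~Shestakov, Examples of self-iterating Lie algebras, 2,
{\it J. Lie Theory} {\bf 19} (2009), 697--724.
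\bibitem{PeSh19} V.~Petrogradsky, I.P.~Shestakov, On Jordan doubles of slow growth of Lie superalgebras,
{\it S\~ao Paulo J. Math. Sci.} {\bf 13} (2019), 158--176; arXiv:1806.10485.
\bibitem{ShZe08} I.P.~Shestakov, E.~Zelmanov, Some examples of nil Lie algebras,
{\it J. Eur. Math. Soc.} {\bf 10} (2008), 391--398.
\end{thebibliography}
\end{document}
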